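\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\diff}{\operatorname{Diff}}

\begin{document}

\title{Sources of log canonical centers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
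\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a log canonical pair and $Z\subset X$ an lc center. When $Z$ is a divisor, the Poincar\'e residue map turns its normalization into a pair whose log canonical class is the restriction of $K_X+\Delta$. When $Z$ has higher codimension, one can pass to a birational model of $X$ and take residues there, one divisor at a time, until no logarithmic pole is left over the generic point of $Z$. This produces a log Calabi--Yau fibration $(S,\Delta_S)\to Z$, but only after many choices.

In characteristic $0$, Koll\'ar proved that the crepant birational class of $(S,\Delta_S)$ is independent of these choices \cite[Thm.1]{kol-src}. He called it the {\it source} of $Z$, and its Stein factorization the {\it spring}. His proof joins any two choices of $S$ by a chain of $\mathbb P^1$-links, found using the minimal model program and the torsion freeness of higher direct images. Such links also exist for generalized pairs \cite{fs}.

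In characteristic $p>5$, Filipazzi and Waldron constructed $\mathbb P^1$-links on threefolds \cite{fw}. Posva established sources and springs for threefolds over perfect fields of characteristic $p>5$, for centers contained in $\lfloor\Delta\rfloor$ \cite{posva}. Both papers rest on the minimal model program in low dimensions. Posva derives the Galois property of springs from the classification of lc surface singularities, and points to it as an obstacle in higher dimensions.

Here we construct sources and springs in every dimension and every characteristic $p>0$. We use neither the minimal model program nor resolution of singularities, and we make no assumption on $F$-singularities or on the index of $K_X+\Delta$.

We need a definition that does not presuppose a dlt model. Let $Y\to X$ be a birational morphism, not necessarily proper, and $K_Y+\Delta_Y$ the pull-back of $K_X+\Delta$. Let $y\in Y$ be a smooth point over the generic point of $Z$ such that, near $y$, the divisor $\Delta_Y$ is the sum of the coordinate hyperplanes of a regular system of parameters. The iterated residue defines a $\Q$-divisor $\Delta_S$ on every normal variety $S$ that is proper over $Z$ and has function field $k(y)$. We call $(S,\Delta_S)$ a {\it source} of $Z$ if it is klt over the generic point of $Z$. The coefficients of $\Delta_S$ are allowed to be negative. See Definition \ref{strata} for details.

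\begin{thm}\label{main}
Let $(X,\Delta)$ be an lc pair over a perfect field $k$ of characteristic $p>0$ and $Z\subsetneq X$ an lc center. Fix an even $m>0$ such that $m(K_X+\Delta)$ is Cartier. Then $Z$ has a source $f_S:(S,\Delta_S)\to Z$. If $(X,\Delta)$ has a dlt model or a log resolution, then every lc center on it that is minimal among those dominating $Z$ gives a source. Let $S\to\tilde Z\to Z$ be the Stein factorization of $f_S$.
\begin{enumerate}
\item (Uniqueness of sources) Any two sources of $Z$ are crepant birational over $Z$.
\item (Uniqueness of springs) Up to isomorphism over $Z$, the spring $\tilde Z$ is independent of the source.
\item (Crepant log structure) $(S,\Delta_S)$ is sub-lc, it is sub-klt on the generic fiber of $f_S$, and $K_S+\Delta_S\sim_{\Q}f_S^*(K_X+\Delta)$.
\item (Poincar\'e residue map) The birational maps in (1) can be chosen to commute with the residue isomorphisms
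$$
f_S^*\bigl(\omega_X^{[m]}(m\Delta)|_Z\bigr)\cong\omega_S^{[m]}(m\Delta_S).
$$
Let $G$ be the group of birational self-maps of $S$ over $Z$ that commute with this isomorphism, and $\pi:\tilde Z/G\to Z$ the natural map. Then
$$
\pi_*\pi^*\bigl(\omega_X^{[m]}(m\Delta)|_Z\bigr)\cong\bigl((f_S)_*\omega_S^{[m]}(m\Delta_S)\bigr)^G.
$$
\item (Galois property) The extension $k(\tilde Z)/k(Z)$ is normal and $G\to\aut(\tilde Z/Z)$ is surjective. Thus $\pi$ is generically purely inseparable, and it is the normalization of $Z$ if $k(\tilde Z)/k(Z)$ is separable.
\item (Adjunction) Let $\Delta=D+\Delta_1$, where $D$ is a prime divisor with normalization $D^n$. Let $Z_D$ be an lc center of $(D^n,\diff_{D^n}\Delta_1)$ with image $Z$. Then the sources of $Z_D$ and of $Z$ are crepant birational over $Z$, and their springs are isomorphic.
\end{enumerate}
\end{thm}

The statement differs from the one in characteristic $0$ in three places. First, springs can be inseparable (Example \ref{insep}), so ``normal'' cannot be replaced by ``Galois''. Second, we do not construct dlt models, so we obtain an effective $\Delta_S$ only when such a model is given. Third, (4) holds for every even Cartier multiple $m$, but it concerns $G$. We do not prove that $G$ is the group of all crepant self-maps when $m$ is sufficiently divisible; see Remark \ref{brep}.

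The proof compares two sources directly. Each is the residue field of a valuation of the local ring $R$ of $X$ along $Z$. The second valuation induces a filtration on the graded ring of the first. The Cartier operator forces the valuations that describe this filtration to be lc places of the first source, hence trivial on it. On a suitable cone of degrees the filtration is therefore a linear function of the degree, and this identifies the two graded rings after localization.

Several ingredients have antecedents. In characteristic $0$, Blum and Liu use the minimal model program to diagonalize simultaneously the filtrations given by lc places \cite{bl}. Lifting sections by the trace of Frobenius is a standard technique; see \cite{schwede}. The invariant of Section 3 is a version of Temkin's K\"ahler seminorm \cite{temkin} and of Canton's log discrepancy \cite{canton}. The passage from a filtration to a valuation in Section 4 follows \cite[1.3.2]{bgr} and \cite[1.2.1]{berk}.

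Residues along valuations are set up in Section 2. Section 3 contains the approximation result that replaces resolution of singularities. The main step is Proposition \ref{key} in Section 4. Theorem \ref{main} is proved in Section 5, and Section 6 applies it to log Calabi--Yau pairs and fibrations.

Throughout, $k$ is a perfect field of characteristic $p>0$, valuations are trivial on $k$, $q$ denotes a power of $p$, and $m>0$ is even. The terms lc and klt refer to all divisors over a variety, as in \cite{kol-book}.

\section{Poincar\'e residue map}

\begin{say}[Bases and forms]\label{forms}
Let $K/k$ be a function field of transcendence degree $n$. A {\it basis} of $K$ is a tuple $x=(x_1,\dots,x_n)$ with $dx:=dx_1\wedge\dots\wedge dx_n\neq0$. Equivalently, the monomials $x^\alpha$ with $0\le\alpha_i<q$ form a basis of $K$ over $K^q$, for one or every $q>1$. Set $\dlog x=dx/(x_1\cdots x_n)$ and $D_i=x_i\,\partial/\partial x_i$. For another tuple $x'$,
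$$
\dlog x'/\dlog x=\det\bigl(D_ix'_j/x'_j\bigr).
$$
An {\it $m$-form} is a nonzero element $\sigma\in(\Omega^n_{K/k})^{\otimes m}$. Once $\sigma$ is fixed, we write
$$
u_x:=\sigma/(\dlog x)^m\in K^*.
$$
Given $q=p^e$ and $z=\sum c_\alpha^qx^\alpha$, put $T_x(z)=c_0$. The $e$th iterate of the Cartier operator sends $z\dlog x$ to $T_x(z)\dlog x$. In particular, this operation on forms is independent of $x$.
\end{say}

\begin{say}[Abhyankar valuations]\label{abh}
Let $v$ be a valuation of $K$ whose value group is $\Z^r$, with any order, and whose residue field $L$ has transcendence degree $n-r$. We call such a $v$ {\it Abhyankar}; then $L$ is a function field. The case $r=1$ gives the divisorial valuations.

Choose $t_1,\dots,t_r\in K$ whose values form a basis of $\Z^r$, and lifts $x_1,\dots,x_{n-r}$ of a basis of $L$. We say that $\zeta=(x,t)$ is {\it adapted} to $v$. The graded ring of $K$ is $\gr_vK=L[t_1^{\pm1},\dots,t_r^{\pm1}]$, and $\ini(z)$ denotes the initial form of $z\in K^*$.

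Suppose that the initial forms of $f=(f_1,\dots,f_n)$ are a basis of $L(t)$. Then terms of least value in $\sum c_\alpha^qf^\alpha$ cannot cancel. Thus $f$ is a basis of $K$ and
$$
v\bigl(\textstyle\sum c_\alpha^qf^\alpha\bigr)=\min_\alpha v(c_\alpha^qf^\alpha).
\eqno{(\ref{abh}.1)}
$$
This applies to $\zeta$. So the derivations $D_i$ of $\zeta$ do not decrease $v$, and they induce the corresponding derivations of $\gr_vK$. Hence $v(\dlog f/\dlog\zeta)\geq0$ for every basis $f$. Equality holds iff $\ini(f)$ is a basis of $L(t)$, and then the residue of this quotient is $\dlog\ini(f)/\dlog\ini(\zeta)$. Therefore
$$
v(\sigma):=v(u_\zeta)=\max_f v(u_f)
\eqno{(\ref{abh}.2)}
$$
is independent of $\zeta$. If $\sigma$ generates $\omega_X^{[m]}(m\Delta)$ at the center of a divisor $E$, then $\ord_E(\sigma)=m\bigl(a(E,X,\Delta)+1\bigr)$.

Assume that $v(\sigma)=0$. Then $\ini(\sigma):=\ini(u_f)\bigl(\dlog\ini(f)\bigr)^m$ is the same for all $f$ such that $\ini(f)$ is a basis. We can write
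$$
\ini(\sigma)=\sigma_L\wedge(\dlog t)^m,
$$
where $\sigma_L$ is an $m$-form of $L$, the {\it residue} of $\sigma$. Modulo differentials coming from $L$, a change of $t$ multiplies $\dlog t$ by $\pm1$. Since $m$ is even, $\sigma_L$ is independent of all choices.

If $\mu$ is an Abhyankar valuation of $L$, then the composite $v_1$ of $v$ and $\mu$ is Abhyankar. An adapted basis for $v_1$ is obtained by lifting one for $\mu$ and adding $t$. Thus $v_1(\sigma)=\mu(\sigma_L)$, and if this value is $0$ then the two residues agree.
\end{say}

\begin{lem}\label{cartier}
Let $v$ be an Abhyankar valuation, $\sigma$ an $m$-form and $f$ any basis of $K$. Then, for every $z\in K$,
$$
mq\cdot v(T_fz)\geq v\bigl(z^mu_f^{q-1}\bigr)-(q-1)v(\sigma).
$$
\end{lem}

\begin{proof}
Write $\dlog f=g\dlog\zeta$ with $\zeta$ adapted. By (\ref{forms}), $gT_f(z)=T_\zeta(gz)$. So (\ref{abh}.1) gives $q\,v(T_fz)\geq v(z)-(q-1)v(g)$. Finally $u_\zeta=g^mu_f$, so $m\,v(g)=v(\sigma)-v(u_f)$.
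\end{proof}

\begin{defn}[Strata and sources]\label{strata}
Let $X$ be a normal variety and $\sigma$ an $m$-form of $k(X)$. Let $Y\to X$ be a birational morphism and $y\in Y$ a smooth point of codimension $r\geq1$, with residue field $L$. We call $y$ a {\it stratum} if there are regular parameters $t_1,\dots,t_r$ and lifts $x$ of a basis of $L$ such that $u_{(x,t)}$ is a unit at $y$. It lies {\it over $Z$} if it maps to the generic point of $Z$.

Put $|a|=\sum a_i$ and order $\Z^r$ lexicographically by $(|a|,a_1,\dots,a_{r-1})$. The least exponent in the expansion with respect to $t$ defines an Abhyankar valuation $v_y$. The basis $(x,t)$ is adapted to it, $v_y(\sigma)=0$ and $|v_y|=\ord_y$. The valuation $\ord_y$ is divisorial and $\ord_y(\sigma)=0$.

We say that $(L,\sigma_L)$ is {\it klt over} a subfield $\kappa$ if $\mu(\sigma_L)>0$ for every divisorial valuation $\mu$ of $L$ that is trivial on $\kappa$. A stratum over $Z$ is a {\it source} of $Z$ if $(L,\sigma_L)$ is klt over $k(Z)$.

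For a pair $(X,\Delta)$ we take $\sigma$ to be a local generator of $\omega_X^{[m]}(m\Delta)$. Let $f_S:S\to Z$ be proper, with $S$ normal and $k(S)=L$. The formula $m\Delta_S=-\operatorname{div}(\sigma_L)$, applied locally on $Z$, defines $\Delta_S$. Then $\sigma\mapsto\sigma_L$ is the residue isomorphism of (\ref{main}.4). If $S$ is the normalization of an lc center on a dlt model, $\Delta_S$ is the usual iterated different.
\end{defn}

\begin{lem}\label{unif}
Let $v$ be a nontrivial Abhyankar valuation of rank $r$ in the sense of (\ref{abh}), with center $\xi$ on a normal variety $X$. Assume that $\ord_E(\sigma)\geq0$ for every divisor $E$ over $X$ whose center contains $\xi$. Then $v(\sigma)\geq0$. If $v(\sigma)=0$, there is a stratum of codimension $r$ over $\xi$ with the same residue field and the same residue as $v$.
\end{lem}

\begin{proof}
By \cite[Thm.1.1]{kk-unif}, for every finite subset of the valuation ring there is a model $Y$ on which $v$ is centered at a smooth point $y$ of codimension $r$, and each element of the subset is a unit times a monomial in a system of regular parameters $t'$.

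Choose an adapted basis $(x,t)$ with $v(t_i)>0$. Include in the subset $x$, $t$, lifts of generators of $L$, generators of the ring of an affine neighborhood of $\xi$, and one of $u_{(x,t)}^{\pm1}$. Then $Y\to X$ is a morphism near $y$, $k(y)=L$, and $(x,t')$ is adapted. The function $\dlog(x,t)/\dlog(x,t')$ is regular at $y$ and has value $0$, so it is a unit. Hence $u_{(x,t')}$ is a unit times $\prod (t'_i)^{b_i}$, where $b_i=\ord_{(t'_i=0)}(\sigma)\geq0$. Thus $v(\sigma)=\sum b_iv(t'_i)\geq0$, and equality holds iff $y$ is a stratum.
\end{proof}

\section{Log discrepancies of real valuations}

In this section $L/k$ is a function field of transcendence degree $s$, $\kappa\supset k$ is a subfield of $L$ and $\sigma$ is an $m$-form of $L$. By (\ref{abh}.2), the natural extension of $v(\sigma)$ to a real valuation $w$ is $\sup_xw(u_x)$. We show that log canonicity bounds this quantity for every $w$.

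\begin{lem}\label{orth}
Let $w$ be a real valuation of $L$, $x$ a basis and $\epsilon\geq0$. Assume that $w(u_{x'})\leq w(u_x)+m\epsilon$ for every basis $x'$.
\begin{enumerate}
\item If $z=\sum c_\alpha^qx^\alpha$, then $w(c_\alpha^qx^\alpha)\geq w(z)-s(q-1)\epsilon$ for every $\alpha$.
\item If $\epsilon=0$ and $w$ is nontrivial and $\Z$-valued, then $w$ is divisorial.
\end{enumerate}
\end{lem}

\begin{proof}
If $D_iz\neq0$, replacing $x_i$ by $z$ gives a basis $x'$ with $u_{x'}=u_x(z/D_iz)^m$. Hence $w(D_iz)\geq w(z)-\epsilon$ for all $z$. The projection $L\to L^px^\alpha$ is a polynomial of degree $s(p-1)$ in the $D_i$ over $\mathbb F_p$. This proves (1) for $q=p$. Iterating, the total loss is at most $s(p-1)\epsilon(1+p+\dots+q/p)$.

In case (2), part (1) shows that $\gr_wL$ is free of rank $p^s$ over its subring of $p$th powers. If $k(w)$ is the residue field, this rank is
$$
p\,[k(w):k(w)^p]\leq p^{1+\operatorname{trdeg}k(w)}.
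$$
So $k(w)$ has transcendence degree $s-1$.
\end{proof}

\begin{prop}\label{approx}
Assume that $\mu(\sigma)\geq0$ for every divisorial valuation $\mu$ of $L$ that is trivial on $\kappa$. Then $\sup_xw(u_x)\geq0$ for every nontrivial real valuation $w$ of $L$ that is trivial on $\kappa$.
\end{prop}

\begin{proof}
Suppose that the supremum is $c<0$. We thicken $w$ to a polydisc and then move the polydisc to a divisorial valuation.

Fix $\epsilon>0$ with $c+2ms^2p\epsilon<0$, and a basis $x$ with $w(u_x)>c-m\epsilon$. Choose $z_0\in L^*$ with $w(z_0)>0$ and $\rho\in\Q$ with $sp\epsilon<\rho\,w(z_0)<2sp\epsilon$. Then
$$
w(u_x)+ms\rho\,w(z_0)<0.
\eqno{(\ref{approx}.1)}
$$
Let $\xi=(\xi_1,\dots,\xi_s)$ be variables. For a real valuation $\mu$ of $L$, let $\hat\mu$ be its Gauss extension to $L(\xi)$ with $\hat\mu(\xi_i)=\rho\,\mu(z_0)$.

\smallskip
{\it Step 1: Taylor expansion.} Let $\tau:L\to L[[\xi]]$ be the $k$-homomorphism with $\tau(z)\equiv z$ modulo $(\xi)$ and $\tau(x_i)=x_i(1+\xi_i)$. Write $\tau(z)=\sum\tau_\beta(z)\xi^\beta$. If $z\in L^qx^\alpha$, then $\tau(z)\equiv z(1+\xi)^\alpha$ modulo $(\xi_1^q,\dots,\xi_s^q)$. For $\beta\neq0$, take $|\beta|<q\leq p|\beta|$. Lemma \ref{orth} then gives, for every $z$,
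$$
w(\tau_\beta z)\geq w(z)-sp\epsilon|\beta|.
$$
So $\tau$ embeds $L$ in the completion of $(L(\xi),\hat w)$, and $\hat w(\tau(z)/z-1)>0$ for $z\neq0$.

\smallskip
{\it Step 2: A finite set of conditions.} The field $\tau(L)$ is separable algebraic over $k(x(1+\xi))$. Hence it lies in the henselization of $(L(\xi),\hat w)$. Let $(V,\fm)$ be the valuation ring of $\hat w$ in $L(\xi)$. Every finite subset of its henselization lies in a ring $V[\eta]_{(\fm,\eta)}$, where $\hat w(\eta)>0$ and the minimal polynomial $Q\in V[T]$ of $\eta$ satisfies
$$
Q(0)\in\fm,\qquad Q'(0)\notin\fm;
$$
see \cite[Chaps.V, VIII]{raynaud}. Let $I$ consist of $u_x$ and a transcendence basis of $\kappa/k$. We can choose $\eta$ such that $E:=L(\xi)(\eta)$ contains $\tau(L)$ and, for $z\in I$,
$$
\tau(z)/z-1=P_z(\eta)/Q_z(\eta),\qquad P_z,Q_z\in V[T],\quad P_z(0)\in\fm,\quad Q_z(0)\notin\fm.
$$

Given a finite subset of $L^*$ containing $z_0$, there is a divisorial valuation $\mu$, trivial on $\kappa$, that has the same sign (positive, zero or negative) as $w$ on each of its elements. Indeed, take a finitely generated $\kappa$-subalgebra of the valuation ring of $w$ with fraction field $L$. Enlarge it to contain those of the given elements and their inverses that have value $\geq0$. Any divisorial valuation with the same center as $w$ will do.

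Since $\rho$ is rational, the sign of $\hat\mu$ on a given element of $L(\xi)$ is determined by the signs of $\mu$ on finitely many elements of $L^*$. So we can choose $\mu$ such that $\hat\mu$ and $\hat w$ have the same signs on the coefficients of $Q,P_z,Q_z$, and such that $\mu(z_0)>0$ and (\ref{approx}.1) holds for $\mu$.

By Hensel's lemma, $Q$ has a root of positive value in the completion of $(L(\xi),\hat\mu)$. This embeds $E$ in that completion and extends $\hat\mu$ to $E$, with
$$
\hat\mu\bigl(\tau(z)/z-1\bigr)>0\quad\mbox{for }z\in I.
\eqno{(\ref{approx}.2)}
$$

\smallskip
{\it Step 3: The contradiction.} Set $\mu'=\hat\mu\circ\tau$. By (\ref{approx}.2), $\mu'(u_x)=\mu(u_x)<0$, and the chosen transcendence basis of $\kappa$ has algebraically independent residues. Thus $\mu'$ is nontrivial on $L$ and trivial on $\kappa$. The valuation $\hat\mu$ is discrete, with residue field of transcendence degree $2s-1$, and $E/\tau(L)$ has transcendence degree $s$. By Abhyankar's inequality, $\mu'$ is divisorial.

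The $L$-linear derivation $(1+\xi_i)\partial/\partial\xi_i$ lowers $\hat\mu$ by at most $\rho\,\mu(z_0)$ on $L(\xi)$. By continuity the same holds on $E$. On $\tau(L)$ it corresponds to $D_i$, as one checks on the $x_j$. Hence $\mu'(D_iz/z)\geq-\rho\,\mu(z_0)$ for all $z\in L^*$. For every basis $x'$ we get
$$
\mu'(u_{x'})=\mu'(u_x)-m\,\mu'\bigl(\det(D_ix'_j/x'_j)\bigr)\leq\mu(u_x)+ms\rho\,\mu(z_0)<0.
$$
So $\mu'(\sigma)<0$, a contradiction.
\end{proof}

\section{Filtrations}

\begin{say}[Large subalgebras]\label{large}
Let $(L,\sigma_L)$ be klt over $\kappa$, with $L$ of transcendence degree $s$. Put $\cL=L[t_1^{\pm1},\dots,t_r^{\pm1}]$, graded by $\Z^r$, and $n=s+r$. On $L(t)$ we use the $m$-form $\sigma_L\wedge(\dlog t)^m$. In this section, all elements of $\cL$ are taken to be homogeneous. If $f=(f_1,\dots,f_n)$ is a basis of $L(t)$ contained in $\cL$, then $u_f$ has degree $0$. We set
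$$
J(f):=(f_1\cdots f_n)^m/u_f=(df)^m\big/\bigl(\sigma_L\wedge(\dlog t)^m\bigr).
$$

A graded $\kappa$-subalgebra $B\subset L[t]$ is {\it large} if every element of $\cL$ is a quotient of elements of $B$, and $B[1/H]$ is finitely generated over $\kappa$ for some $0\neq H\in B$. Replacing $H$ by a multiple, we may and do assume that
$$
B[1/H]=O[t_1^{\pm1},\dots,t_r^{\pm1}],
\eqno{(\ref{large}.1)}
$$
where $O$ is regular with fraction field $L$ and $\sigma_L$ generates $\omega_O^{\otimes m}$. For every basis $x$ of $L$ there is a $g\in B$ such that $f=(g^px,g^pt)$ is contained in $B$. This is a basis with $u_f=u_x$.

The degrees of the nonzero elements of $B$ form a semigroup $\Sigma$ that generates $\Z^r$. Let $C(B)$ be the interior of the convex cone spanned by $\Sigma$. By \cite[Thm.1.6]{kk-no}, a closed cone contained in $C(B)\cup\{0\}$ has all but finitely many of its lattice points in $\Sigma$. Applying this to a slightly larger cone, the same holds with $\Sigma$ replaced by any translate of it.

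A {\it filtration} on $B$ is a function $F$ with values in $[0,\infty]$ such that $F(0)=\infty$, $F(1)=0$, $F(fg)\geq F(f)+F(g)$, and $F(f+g)\geq\min\{F(f),F(g)\}$ whenever $\deg f=\deg g$. It vanishes on $\kappa^*$. Then $\bar F(f):=\lim F(f^N)/N$ is a filtration with $\bar F\geq F$. It is {\it power multiplicative}, that is, $\bar F(f^N)=N\bar F(f)$.
\end{say}

\begin{prop}\label{key}
Let $B$ be large and $F$ a filtration on $B$. Assume the following.
\begin{enumerate}
\item There is a constant $c$ such that $F(f)\in\Z$ and $F(f)\leq c\,|\deg f|$ for $f\neq0$.
\item For every basis $f$ contained in $B$, the element $J=J(f)$ is in $B$ and
$$
mF(Jg)\geq\bar F\bigl((f_1\cdots f_ng)^mJ^{m-1}\bigr)\quad\mbox{for all }g\in B.
$$
\end{enumerate}
Let $U\subset C(B)$ be a nonempty open convex cone. Then there is a linear map $\lambda:\Z^r\to\Z$ such that $F(f)\leq\lambda(\deg f)$ for all $0\neq f\in B$, and the elements for which equality holds span a large subalgebra $B'$ with $C(B')\cap U\neq\emptyset$.
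\end{prop}

\begin{proof}
Choose $H$ as in (\ref{large}.1) and let $0\neq h\in HB$. Steps 1--3 show that there is a real linear form $\ell_h$ such that
$$
\bar F(f)\leq\ell_h(\deg f)\ \mbox{ for all }0\neq f\in B,\qquad\bar F(h)=\ell_h(\deg h).
\eqno{(\ref{key}.3)}
$$

\smallskip
{\it Step 1: A multiplicative filtration.} Consider power multiplicative filtrations $W\geq\bar F$ that satisfy
$$
m\lfloor W(Jg)\rfloor\geq W\bigl((f_1\cdots f_ng)^mJ^{m-1}\bigr)
\eqno{(\ref{key}.4)}
$$
for all $f,g$ as in (2), where $\lfloor\infty\rfloor=\infty$. Since $F$ is integer valued, $\bar F$ is one of them. If $W(z)<\infty$, set
$$
W_z(g)=\lim_{N\to\infty}\bigl(W(gz^N)-NW(z)\bigr).
$$
The sequence is nondecreasing. So $W_z\geq W$ is a power multiplicative filtration, $W_z(z)=W(z)$, and $W_z(gz)=W_z(g)+W_z(z)$ for all $g$.

We check that $W_z$ satisfies (\ref{key}.4). We may assume that $W_z(Jg)<\infty$. Choose integers $N_i\to\infty$ and $M_i$ with $N_iW(z)-M_i\to0$. The integers $I_i=\lfloor W(Jgz^{N_i})\rfloor-M_i$ are at most $W_z(Jg)+o(1)$, hence at most $\lfloor W_z(Jg)\rfloor$ for large $i$. On the other hand, (\ref{key}.4) for $W$ and $gz^{N_i}$ gives
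$$
\liminf mI_i\geq W_z\bigl((f_1\cdots f_ng)^mJ^{m-1}\bigr).
$$

Now restrict to those $W$ for which $W(h)=\bar F(h)$ and $W(gh)=W(g)+W(h)$ for all $g$. This class contains $\bar F_h$. It is closed under $W\mapsto W_z$ and under suprema of chains, so it has a maximal element $w$. Then $w_z=w$ whenever $w(z)<\infty$. Hence $w(gz)=w(g)+w(z)$ for all $g,z$. Since $H$ divides $h$, we have $w(H)<\infty$, and $w$ extends to $B[1/H]$.

\smallskip
{\it Step 2: $w$ is finite on nonzero elements.} Otherwise $\fp=\{g\in O:w(g)=\infty\}$ is a nonzero prime ideal. Choose a basis $x$ of $L$, contained in $O$, such that $x_1\in\fp$ and $dx$ generates $\omega_O$ at $\fp$. For large $N$, the basis $f=(H^{pN}x,H^{pN}t)$ is contained in $B$, and
$$
J(f)=H^{pNnm}(t_1\cdots t_r)^m\,(dx)^m/\sigma_L.
$$
The last factor is in $O\setminus\fp$, so $w(J(f))<\infty$. But $w(f_1)=\infty$. This contradicts (\ref{key}.4) with $g=1$.

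Thus $w$ extends to $\cL$ and restricts to a real valuation of $L$ that is trivial on $\kappa$. For a basis $x$ of $L$, choose $f$ in $B$ with $u_f=u_x$. Since $(f_1\cdots f_ng)^mJ^{m-1}=u_x(Jg)^m$, the inequality (\ref{key}.4) becomes
$$
w(u_x)\leq-m\{w(Jg)\}\leq0\quad\mbox{for all }0\neq g\in B,
\eqno{(\ref{key}.5)}
$$
where $\{\ \}$ is the fractional part.

\smallskip
{\it Step 3: $w$ is trivial on $L$.} Suppose not. By Proposition \ref{approx} there is an $x$ with $w(u_x)>-1$. Applying (\ref{key}.5) to the powers of $g$, we get
$$
\{w(J)+Nw(g)\}<\tfrac12\quad\mbox{for all }N\geq0.
$$
No coset of a nontrivial closed subgroup of $\mathbb R/\Z$ lies in $[0,\frac12)$, and a dense orbit does not either. So $w(g)\in\Z$ for every $0\neq g\in B$.

Hence $w$ is $\Z$-valued on $L$, and $w(u_x)=0$. By (\ref{key}.5), $w(u_{x'})\leq0$ for every basis $x'$. So $w$ is divisorial by Lemma \ref{orth}, and $w(\sigma_L)=0$. This is impossible since $(L,\sigma_L)$ is klt over $\kappa$.

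Therefore $w$ is a linear function $\ell_h$ of the degree, which proves (\ref{key}.3).

\smallskip
{\it Step 4: A cone of linearity.} On the cone spanned by $\Sigma$, set $\beta=\inf_h\ell_h$. This function is nonnegative, homogeneous and concave. By (\ref{key}.3), $\bar F\leq\beta\circ\deg$, with equality on $HB\setminus\{0\}$.

Fix one basis $f$ in $B$ and put $d=HJ(f)$. If $0\neq h\in dB$, then $u_fh^m$ is in $HB$ and has degree $m\deg h$. So (2) gives $mF(h)\geq\beta(m\deg h)$. Thus
$$
F(h)=\beta(\deg h)\quad\mbox{for all }0\neq h\in dB.
\eqno{(\ref{key}.6)}
$$
In particular, $\beta$ is integer valued on $\deg d+\Sigma$.

Let $a\in U$ be a point where $\beta$ is differentiable, and choose lattice points $a_N$ at bounded distance from $Na$. For $e\in\Z^r$ and $N\gg0$, both $a_N$ and $a_N+e$ are in $\deg d+\Sigma$. The integers $\beta(a_N+e)-\beta(a_N)$ converge to $d\beta_a(e)$, so $d\beta_a$ is integral.

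A concave function is locally Lipschitz and almost everywhere differentiable. So only finitely many differentials occur on a small ball in $U$, and $\beta$ is their minimum there. One of them, $\lambda$, agrees with $\beta$ on a nonempty open convex cone $U'\subset U$. By concavity and homogeneity, $\lambda\geq\beta$ everywhere. Hence $F\leq\lambda\circ\deg$, and $B'$ is a subalgebra.

By (\ref{key}.6), $B'$ contains every element of $dB$ with degree in $U'$. So $U'\subset C(B')$. Let $H'\neq0$ be one of these elements. For every $g\in B$ we have $g(H')^N\in B'$ when $N\gg0$. Thus $B'[1/H']=B[1/H']$, and $B'$ is large.
\end{proof}

\section{Sources and Springs}

\begin{notation*}
\end{notation*}
\begin{say}[Set-up]\label{setup}
Let $X$ be a normal variety of dimension $n$ with function field $K$, and $Z\subsetneq X$ a subvariety. Let $R$ be the local ring of $X$ along $Z$ and $\kappa=k(Z)$. Let $\sigma$ be an $m$-form of $K$ whose divisor on $\spec R$ is $\leq0$. In the normalization (\ref{abh}.2), this says that $\ord_P(\sigma)\leq m$ for every prime divisor $P$ of $\spec R$. A generator of $\omega_X^{[m]}(m\Delta)$ has this property because $\Delta$ is effective.

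Let $y,y'$ be two sources of $Z$, of codimensions $r,r'$ and with residue fields $L,L'$. Write $v=v_y$ and $v'=v_{y'}$, with initial forms $\ini$ and $\ini'$. Put $\cL=\gr_vK$ and $\cL'=\gr_{v'}K$.

The subalgebra $A=\gr_vR\subset L[t]$ is large. To see this, take an affine neighborhood of $y$ in $Y\times_X\spec R$ on which $t$ is a regular sequence generating the ideal of the closure of $y$. The ring $O_1$ of this closure is finitely generated over $\kappa$, and $A\subset O_1[t]$. Every homogeneous element of $\cL$ is a quotient of homogeneous elements of $A$. So, for a suitable $H\in A$, the ring $A[1/H]$ equals $O_1[t^{\pm1}][1/H]$.
\end{say}

\begin{prop}\label{onesided}
In the set-up (\ref{setup}), let $U\subset C(A)$ be a nonempty open convex cone. There is a linear map $\Lambda:\Z^r\to\Z^{r'}$ such that
$$
v'(f)\leq\Lambda(v(f))\quad\mbox{for all }0\neq f\in R.
$$
Moreover, if $M$ is the set of those $f$ for which equality holds, then $\ini(M)$ is the set of nonzero homogeneous elements of a large subalgebra $B\subset A$, and $C(B)\cap U\neq\emptyset$.
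\end{prop}

\begin{proof}
Let $\nu_1=\ord_{y'},\nu_2,\dots,\nu_{r'}$ be the coordinates of $v'$ in which the order is lexicographic. By the Izumi--Rees theorem, two divisorial valuations centered at the maximal ideal of an excellent normal local domain are linearly comparable; see \cite{hs}. So there is a constant $c$ such that
$$
0\leq\nu_i(f)\leq\ord_{y'}(f)\leq c\,|v(f)|\quad\mbox{for all }0\neq f\in R.
$$

Each $N_i=(\nu_1,\dots,\nu_i)$ is a valuation. By induction on $i$, we prove the statement with $N_i$ in place of $v'$, obtaining $\Lambda_i$, $M_i$ and $B_i$. We start with $M_0=R\setminus\{0\}$ and $B_0=A$.

Assume that step $i<r'$ is done. The set $M_i$ is closed under products, and contains every $0\neq f\in R$ with $N_i(f)\geq\Lambda_i(v(f))$. In particular, if $f,g\in M_i$ and $v(f)=v(g)=v(f+g)$, then $f+g\in M_i$. It follows that
$$
F(\bar f)=\max\{\nu_{i+1}(f):f\in M_i,\ \ini(f)=\bar f\}
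$$
defines a filtration on $B_i$ that satisfies (\ref{key}.1).

We verify (\ref{key}.2). Lift a homogeneous basis $\bar f$ in $B_i$ to $f_1,\dots,f_n\in M_i$, and put
$$
J=(df)^m/\sigma=(f_1\cdots f_n)^m/u_f.
$$
Since $\sigma$ has no zeros and $R$ is normal, $J\in R$. By (\ref{abh}), $v(u_f)=0$ and $\ini(J)=J(\bar f)$. By (\ref{abh}.2), $v'(u_f)\leq0$. So $N_i(J)\geq\Lambda_i(v(J))$, which gives $J\in M_i$.

Next take $g\in M_i$ and set
$$
h=Jg,\qquad a=u_fh^m=(f_1\cdots f_ng)^mJ^{m-1}.
$$
Both are in $M_i$. Write $q-1=ml+j$ with $0\leq j<m$. Choose $\Phi\in M_i$ with $\ini(\Phi)=\ini(a)^l$ and $\nu_{i+1}(\Phi)=F(\ini(a)^l)$. Define
$$
z=\Phi a^{-l}h^q,\qquad h_1=T_f(z).
$$
Since $\ini(z)=\ini(h)^q$, (\ref{abh}.1) shows that $\ini(h_1)=\ini(h)$. Moreover,
$$
z^mu_f^{q-1}=\Phi^ma^jh^m\in M_i,
$$
and this element has $v$-value $mq\,v(h)$.

We apply Lemma \ref{cartier} twice. For a prime divisor $P$ of $\spec R$ it gives
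$$
mq\ord_P(h_1)\geq-(q-1)m>-mq.
$$
So $h_1\in R$. For $v'$ it gives $mq\,v'(h_1)\geq v'(\Phi^ma^jh^m)$. The first $i$ coordinates of the right hand side are $mq\,\Lambda_i(v(h_1))$. Hence $h_1\in M_i$, and the first $i$ coordinates of the two sides agree. The next coordinate yields
$$
F(\ini(h))\geq\nu_{i+1}(h_1)\geq F\bigl(\ini(a)^l\bigr)/q.
$$
Letting $q\to\infty$, we get $mF(\ini(h))\geq\bar F(\ini(a))$. This is (\ref{key}.2).

Proposition \ref{key}, applied to $B_i$ and $U\cap C(B_i)$, now gives $\lambda$ and $B'$. Set $\Lambda_{i+1}=(\Lambda_i,\lambda)$ and $B_{i+1}=B'$.
\end{proof}

\begin{thm}\label{compare}
In the set-up (\ref{setup}), $r=r'$ and there is an isomorphism of $\kappa$-algebras $\theta:\cL\to\cL'$ that is graded with respect to an element of $\mathrm{GL}_r(\Z)$ and takes $\ini(\sigma)$ to $\ini'(\sigma)$. Its degree $0$ part is a $\kappa$-isomorphism $L\cong L'$ that takes $\sigma_L$ to $\sigma_{L'}$.
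\end{thm}

\begin{proof}
Take $\Lambda,M,B$ as in Proposition \ref{onesided}. Choose $f_1,\dots,f_n\in M$ such that $\ini(f)$ is a basis.

\smallskip
{\it Step 1: $r=r'$ and $\Lambda$ is injective.} Let $P\neq0$ be a polynomial over $k$ all of whose monomials in $f$ have the same $v'$-value $b$. The $\ini(f_j)$ are algebraically independent, so $v(P(f))$ is the value of one of these monomials. Thus $v'(P(f))\leq b$, which means that $P(\ini'(f))\neq0$. Hence the $\ini'(f_j)$ are algebraically independent.

It follows that every nonzero homogeneous $z\in\cL'$ satisfies a homogeneous relation
$$
\textstyle\sum_lP_l\bigl(\ini'(f)\bigr)z^l=0,\qquad P_0\neq0.
\eqno{(\ref{compare}.1)}
$$
So a positive multiple of $\deg z$ is in the image of $\Lambda$, and $r\geq r'$. By symmetry $r=r'$, and $\Lambda$ is injective.

\smallskip
{\it Step 2: If $g\in M$, $0\neq h\in R$ and $v'(h)=v'(g)$, then $v(h)\leq v(g)$.} Take the relation (\ref{compare}.1) for $z=\ini'(h)$, and let $b$ be its degree. Since $\Lambda$ is injective, all monomials of $P_l(f)$ have the same $v$-value $a_l$. Furthermore $a_l=a_0-l\,v(g)$ and $\Lambda(a_0)=b$. The element $e=\sum P_l(f)h^l\in R$ has $v'(e)>b$. If $v(h)>v(g)$, then $v(e)=a_0$. So $e\neq0$ and $v'(e)\leq\Lambda(a_0)=b$, a contradiction.

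\smallskip
{\it Step 3: Construction of $\theta$.} Let $g_1,g_2\in M$ be distinct with $\ini(g_1)=\ini(g_2)$. Then $v'(g_1)=v'(g_2)$ and $v(g_1-g_2)>v(g_1)$. By Step 2, $v'(g_1-g_2)>v'(g_1)$, so $\ini'(g_1)=\ini'(g_2)$. Therefore
$$
\theta(\ini(g)):=\ini'(g)\qquad(g\in M)
$$
is well defined. It is multiplicative. It is additive because $M$ is closed under sums in which the initial forms do not cancel. So it extends to an injective homomorphism $\cL\to\cL'$ of $\kappa$-algebras, graded with respect to $\Lambda$.

\smallskip
{\it Step 4: $\theta$ is surjective.} Apply Proposition \ref{onesided} with $y$ and $y'$ interchanged, and with the open cone $\Lambda(C(B))$. We get $\Lambda',M',B'$ such that $U'=C(B')\cap\Lambda(C(B))$ is nonempty.

Every lattice point of $U'$ has a positive multiple $b$ with $b=v'(g)=v'(h)$ for some $g\in M$ and $h\in M'$. Then $v(g)\leq\Lambda'(b)=v(h)$, while $v(h)\leq v(g)$ by Step 2. So $\Lambda\Lambda'(b)=\Lambda(v(g))=b$. Since $U'$ is open, $\Lambda'=\Lambda^{-1}$. Thus $\Lambda\in\mathrm{GL}_r(\Z)$ and $M'=M$. It follows that $\theta(B)=B'$, and $\theta$ is surjective because $B'$ is large.

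\smallskip
{\it Step 5: Residues.} As in the proof of Proposition \ref{onesided}, $J=(df)^m/\sigma$ is in $M$. So $u_f=(f_1\cdots f_n)^m/J$ is a quotient of elements of $M$, and $\theta(\ini(u_f))=\ini'(u_f)$. Also $\ini'(f)=\theta(\ini(f))$ is a basis. By the formula for initial forms in (\ref{abh}), $\theta$ takes $\ini(\sigma)$ to $\ini'(\sigma)$.

Finally, $\theta(t_j)$ is an element of $L'$ times a monomial in $t'$. So $\theta$ takes $\sigma_L\wedge(\dlog t)^m$ to $\theta(\sigma_L)\wedge(\det\Lambda\cdot\dlog t')^m$. As $(\det\Lambda)^m=1$, we get $\theta(\sigma_L)=\sigma_{L'}$.
\end{proof}

The Galois property follows by applying Theorem \ref{compare} on an \'etale neighborhood.

\begin{prop}\label{galois}
In the set-up (\ref{setup}), let $\tilde\kappa$ be the algebraic closure of $\kappa$ in $L$. Then $\tilde\kappa/\kappa$ is normal, and every element of $\aut(\tilde\kappa/\kappa)$ extends to an automorphism of $L$ that fixes $\sigma_L$.
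\end{prop}

\begin{proof}
Let $\kappa'$ be the separable closure of $\kappa$ in $L$. Choose an \'etale morphism $X'\to X$, with $X'$ connected, and a subvariety $Z'$ over $Z$ with $k(Z')=\kappa'$. The pull-back of $\sigma$ again has no zeros. Write $L\otimes_\kappa\kappa'=\prod L_j$, where $L_1=L$ corresponds to the multiplication map. The $L_j$ are the residue fields of the points of $Y\times_XX'$ over $y$ and $Z'$. These points are strata, and their residues are the pull-backs of $\sigma_L$.

They are sources of $Z'$. Indeed, a divisorial valuation of $L_j$ that is trivial on $\kappa'$ restricts to a divisorial valuation of $L$ that is trivial on $\kappa$. The extension of valuation rings is a localization of the base change by $\kappa'/\kappa$. So adapted bases stay adapted, and the value of $\sigma_L$ is unchanged.

By Theorem \ref{compare} there are $\kappa'$-isomorphisms $L_1\cong L_j$ that respect residues. Thus $\kappa'$ is separably closed in each $L_j$. Every factor of $\kappa'\otimes_\kappa\kappa'$ is contained in some $L_j$, so it equals $\kappa'$. Hence $\kappa'/\kappa$ is Galois.

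The $L_j$ are therefore the copies of $L$ with the $\kappa'$-structure twisted by the elements $\gamma\in\gal(\kappa'/\kappa)$. The isomorphism $L_1\cong L_j$ is an automorphism of $L$ that fixes $\sigma_L$ and induces $\gamma$. Since $\tilde\kappa/\kappa'$ is purely inseparable, we obtain $[\kappa':\kappa]$ automorphisms of $\tilde\kappa/\kappa$. This is the separable degree. So these are all the automorphisms, and the extension is normal.
\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{proofmain}
Let $\sigma$ generate $\omega_X^{[m]}(m\Delta)$ at the generic point of $Z$. A divisor with discrepancy $-1$ and center $Z$ gives a stratum over $Z$. Choose a stratum $y$ over $Z$ of maximal codimension $r$. Suppose that $\mu(\sigma_L)\leq0$ for a divisorial valuation $\mu$ that is trivial on $\kappa$. Lemma \ref{unif}, applied to the composite of $v_y$ and $\mu$, gives a stratum of codimension $r+1$ over $Z$. This is impossible, so $y$ is a source.

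Let $Y$ be a dlt model or a log resolution, and $y$ the generic point of an lc center that is minimal among those dominating $Z$. Then $y$ is a stratum. If there were a $\mu$ as above, the composite would be centered at a proper specialization of $y$ lying over the generic point of $Z$. By Lemma \ref{unif}, applied on $Y$, this point would be the generic point of an lc center. So $y$ is a source.

Theorem \ref{compare} gives a birational map over $Z$ between any two sources that commutes with residues. Such a map is crepant by the definition of $\Delta_S$. This proves (1) and the first claim of (4). The spring is the normalization of $Z$ in $\tilde\kappa$, so (2) follows. Part (5) is Proposition \ref{galois}. By the projection formula,
$$
(f_S)_*\omega_S^{[m]}(m\Delta_S)\cong\omega_X^{[m]}(m\Delta)|_Z\otimes(f_S)_*\cO_S,
$$
and $G$ acts through the second factor. Taking invariants completes the proof of (4).

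In (3), only the sub-lc property remains to be checked. Given a divisor $E$ over $S$, choose $\sigma$ to be a generator at its image in $X$. Lemma \ref{unif}, applied to the composite of $v_y$ and $\ord_E$, gives $\ord_E(\sigma_L)\geq0$.

For (6), recall that $(D^n,\diff_{D^n}\Delta_1)$ is an lc pair and that the residue of $\sigma$ along $D$ locally generates $\omega_{D^n}^{[m]}(m\diff_{D^n}\Delta_1)$ \cite[Sec.4.1]{kol-book}. Compose $\ord_D$ with the valuation of a source of $Z_D$. Lemma \ref{unif} gives a stratum over $Z$ with the same residue field and the same residue. Since $k(Z_D)/k(Z)$ is finite, a valuation is trivial on one of these fields iff it is trivial on the other. So this stratum is a source of $Z$, and (6) follows from (1) and (2). \qed
\end{say}

\begin{exmp}\label{insep}
Let $p=2$, $X=\mathbb A^3$, $\Delta=(x^2+zy^2=0)$ and $Z=(x=y=0)$. This is the inseparable node; cf.\ \cite{posva}. Blowing up $Z$ gives a log resolution on which both boundary divisors have coefficient $1$. In the chart $x=\xi y$, they meet along the curve $(y=\xi^2+z=0)$. This curve is both the source and the spring of $Z$, and its function field is $k(z^{1/2})$.
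\end{exmp}

\begin{rem}\label{brep}
In characteristic $0$, the finiteness of pluricanonical representations implies that $G$ is the group of all crepant birational self-maps over $Z$, once $m$ is sufficiently divisible. We do not prove this in characteristic $p$. It does hold when $k$ is finite and $Z$ is proper. In that case a crepant self-map multiplies $\sigma_L$ by a function with no zeros or poles on $S$, hence by an element of the finite group $H^0(S,\cO_S)^*$.
\end{rem}

\section{Applications to crepant log structures}

Let $g:(X,\Delta)\to T$ be a projective morphism of normal varieties such that $g_*\cO_X=\cO_T$, the pair $(X,\Delta)$ is lc and $K_X+\Delta\sim_{\Q,g}0$. Let $Z\subset T$ be the image of an lc center. Sources of $Z$ are defined as in Definition \ref{strata}, using the strata that map to the generic point of $Z$. The arguments of (\ref{proofmain}) show that sources exist. They also show that, if $(X,\Delta)$ is dlt, then its lc centers that are minimal among those dominating $Z$ are sources.

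\begin{thm}\label{global}
With the above notation, any two sources of $Z$ are crepant birational over $Z$. The algebraic closure of $k(Z)$ in the function field of a source is normal over $k(Z)$, and each of its automorphisms over $k(Z)$ lifts to a crepant birational self-map of the source.
\end{thm}

\begin{proof}
Choose $m$ even such that $\omega_X^{[m]}(m\Delta)$ is the pull-back of a line bundle on $T$. After shrinking $T$ around the generic point of $Z$, we may assume that $T$ is affine and that this sheaf has a generator $\sigma$. Let $H$ be an ample line bundle on $X$ and set
$$
V=\spec_X\textstyle\bigoplus_{j\geq0}H^j,\qquad C=\spec\textstyle\bigoplus_{j\geq0}H^0(X,H^j).
$$
The variety $C$ is normal, $V\to C$ is proper and birational, and the zero section maps onto $T\subset C$.

For a local fiber coordinate $t$ on $V$, the $m$-form $\sigma\wedge(\dlog t)^m$ is independent of $t$. It has no zeros on $V$, hence none on $C$. A source $y\in Y$ of $Z$ gives the stratum $(y,t=0)$ on $Y\times_XV$. This stratum lies over $Z\subset C$ and has the same residue field and residue as $y$. The set-up (\ref{setup}) therefore holds for $Z\subset C$, and we conclude by Theorem \ref{compare} and Proposition \ref{galois}.
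\end{proof}

Taking $T=\spec H^0(X,\cO_X)$ gives the following.

\begin{cor}
Let $(X,\Delta)$ be a projective dlt pair of any dimension over a perfect field of positive characteristic, with $K_X+\Delta\sim_{\Q}0$. Then the normalizations of its minimal lc centers, equipped with their differents, are crepant birational to each other. \qed
\end{cor}

\end{document}
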